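\documentclass[oneside,11pt]{amsart}
\usepackage{amsfonts,amssymb,mathtools,geometry,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sharp range and minimal data]{The higher-order fractional Schr\"odinger equation with nonlinear local perturbations: Sharp range and minimal data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Covi, Lai and Yan proved that exterior measurements for the equation $(-\Delta)^su+qu+\sum_k u^kP_k(x,D)u=0$ determine $q\ge0$ and the operators $P_k$ of order $m$, provided that $\lfloor s\rfloor>\max\{m,n/2\}$. We prove uniqueness for $m\le 2s$, in every dimension and for arbitrary bounded coefficients, even if zero is a Dirichlet eigenvalue. It suffices to make as many small measurements as there are unknown coefficients. Both bounds are optimal: for every $m>2s$ there is a counterexample with H\"older continuous coefficients, and fewer measurements never suffice. For $m<2s$ we also prove a Runge approximation theorem for the nonlinear equation itself. It yields the global determination of nonlinearities that are merely continuous in $u$ and its derivatives.
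\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Throughout, $n\ge1$, $s\in(0,\infty)\setminus\mathbb Z$, and $\Omega\subset\R^n$ is a bounded open set with smooth boundary. We fix nonempty open subsets $W_1,W_2$ of $\Omega_e:=\R^n\setminus\overline\Omega$ and put $d(x):=\dist(x,\p\Omega)$. For an integer $m\ge0$, the jet $Ju:=(D^\sigma u)_{|\sigma|\le m}$ takes values in $\R^M$, where $M:=\binom{n+m}{m}$. Functions are real-valued unless stated otherwise. The subject of this paper is the exterior value problem
\begin{equation}\label{eq:main}
\begin{cases}
(-\Delta)^su+F(x,Ju)=0&\text{in }\Omega,\\
u=f&\text{in }\Omega_e.
\end{cases}
\end{equation}
Our main class of perturbations is that of Covi, Lai and Yan \cite{CLY}, with coefficients that are only bounded and measurable. For an integer $K\ge2$, let $\cP_{m,K}$ consist of all $F$ of the form
\begin{equation}\label{eq:class}
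F(x,Ju)=q(x)u+\bP(u),\qquad
\bP(u)=\sum_{k=1}^{K-1}\sum_{|\sigma|\le m}a_{\sigma,k}(x)\,u^kD^\sigma u,
\end{equation}
with $q,a_{\sigma,k}\in L^\infty(\Omega)$. The number of unknown coefficients is
\[
N:=1+(K-1)M.
\]

By a \emph{solution} we mean a function $u\in H^s(\R^n)$ such that $u|_\Omega\in W^{m,r}_\loc(\Omega)$ for some $r>1$, $F(\cdot,Ju)\in L^1_\loc(\Omega)$, and the equation holds in the sense of distributions in $\Omega$. Since we do not assume well-posedness, the measurements are described by the Cauchy data set
\[
\cC_F:=\big\{\big(u|_{\Omega_e},\,(-\Delta)^su|_{W_2}\big):\ u\text{ is a solution and }u|_{\Omega_e}\in C_c^\infty(W_1)\big\}.
\]
Suppose that $F\in\cP_{m,K}$, that $m\le 2s$, and that zero is not a Dirichlet eigenvalue of $(-\Delta)^s+q$ in $\Omega$. Then every small $f$ has a unique small solution $u_f$, and we obtain the Dirichlet-to-Neumann (DN) map $\Lambda_Ff:=(-\Delta)^su_f|_{W_2}$; see Section~\ref{sec:DN}.

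For which $n$, $s$ and $m$ do these data determine $F$, and how many measurements are needed? For $F_1\in\cP_{m,K}$, call a subset of $\cC_{F_1}$ \emph{determining} if the only $F_2\in\cP_{m,K}$ whose Cauchy data set contains it is $F_2=F_1$. Here equality means that all the coefficients agree almost everywhere. Our main result is the following.

\begin{theorem}[Unique determination]\label{thm:main}
Let $m\le 2s$ and $F\in\cP_{m,K}$.
\begin{enumerate}
\item[(i)] The set $\cC_F$ has a determining subset of $N$ pairs, whose exterior values can be taken in any prescribed neighbourhood of $0$ in $C_c^\infty(W_1)$. In particular, $\cC_{F_1}=\cC_{F_2}$ implies $F_1=F_2$ in the class $\cP_{m,K}$.
\item[(ii)] Suppose that zero is not a Dirichlet eigenvalue of $(-\Delta)^s+q$. Let $f_1,\dots,f_N$ be independent copies of the random function \eqref{eq:random}, whose law depends only on $W_1$. There is $\eps_0>0$ such that, almost surely, the $N$ pairs
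\[
\big(\eps f_i,\ \Lambda_F(\eps f_i)\big),\qquad i=1,\dots,N,
\]
form a determining set for all but countably many $\eps\in(0,\eps_0)$.
\end{enumerate}
If $2s>n$, it is enough that $\p\Omega$ be Lipschitz.
\end{theorem}

Neither the range of $m$ nor the number $N$ can be improved.

\begin{theorem}[Sharpness]\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item[(i)] Let $m>2s$ and $0<\alpha<m-2s$. There is a nonzero $a\in C^\alpha(\R^n)$, compactly supported in $\Omega$, such that each of the two equations
\[
(-\Delta)^su\pm a(x)\,u\,\p_1^mu=0\quad\text{in }\Omega
\]
has only the solution $u=0$, with no condition imposed in $\Omega_e$. Thus two different elements of $\cP_{m,K}$, with $q=0$ and continuous coefficients, have the same Cauchy data set.
\item[(ii)] For every $m$ and every $F\in\cP_{m,K}$, no subset of $\cC_F$ with fewer than $N$ elements is determining.
\end{enumerate}
\end{theorem}

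If large exterior values are allowed and $m<2s$, the polynomial structure can be dropped. Let $F:\Omega\times\R^M\to\R$ be a Carath\'eodory function, that is, measurable in $x$ and continuous in $z$. Assume that there is $\kappa>0$ such that, for every $R>0$, some constant $C_R$ and almost every $x$,
\begin{equation}\label{eq:growth}
|F(x,z)|\le C_R\,d(x)^{-s}\quad\text{whenever}\quad |z_\sigma|\le R\,d(x)^{s-|\sigma|-\kappa}\ \text{ for all }|\sigma|\le m.
\end{equation}
If $m<s$, this holds for every $F$ that is bounded on bounded subsets of $\Omega\times\R^M$, however fast it grows in $z$. If $s<m<2s$, it holds for every such $F$ that is $O(1+|z|)$ for $x$ near $\p\Omega$, and for every $F\in\cP_{m,K}$.

\begin{theorem}[General nonlinearities]\label{thm:general}
Let $m<2s$, and let $F_1$ be a Carath\'eodory function satisfying \eqref{eq:growth}.
\begin{enumerate}
\item[(i)] Every $\varphi\in C^\infty(\Omega)$ is the limit in $C^m_\loc(\Omega)$ of a sequence of solutions of \eqref{eq:main} for $F=F_1$, with exterior values in $C_c^\infty(W_1)$.
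\item[(ii)] If $F_2$ is any Carath\'eodory function with $\cC_{F_1}\subset\cC_{F_2}$, then for almost every $x\in\Omega$ we have $F_1(x,z)=F_2(x,z)$ for all $z\in\R^M$.
\end{enumerate}
\end{theorem}

\subsection{Motivation and connection to the literature}

The fractional Calder\'on problem goes back to Ghosh, Salo and Uhlmann \cite{GSU}. Their method combines unique continuation for $(-\Delta)^s$ with Runge approximation, a phenomenon found for $s$-harmonic functions in \cite{DSV}. It was extended to $s>1$ in \cite{CMR}, and to linear local perturbations of order $m<2s$ in \cite{CMRU}. More recent linear results include uniqueness from observations at one exterior point \cite{HL} and for operators involving several fractional powers \cite{LinLiu26}. For $0<s<1$, Lai and Lin determined a semilinear term $F(x,u)$ on the set reached by solutions \cite{LaiLin19}, and treated analytic $F$ in \cite{LaiLin22}. Further lower order nonlinear terms were studied in \cite{LO}.

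The closest result to ours is \cite[Theorem 1.1]{CLY}. It gives uniqueness in the class \eqref{eq:class} from the DN map on all small data, assuming
\[
\lfloor s\rfloor>\max\{m,n/2\},\qquad q\ge0,\qquad a_{\sigma,k}\in C(\overline\Omega).
\]
Theorem~\ref{thm:main} contains this result (see Section~\ref{sec:DN}). It removes the restriction on the dimension, the sign condition and the continuity assumption, and it replaces $m<\lfloor s\rfloor$ by $m\le 2s$. The endpoint $m=2s$, which is excluded from the linear theory of \cite{CMRU}, is a quasilinear case; an example is $(-\Delta)^{1/2}u+u\,b(x)\cdot\nabla u=0$. The restriction on $m$ in \cite{CLY} comes from working in $C^s(\R^n)$, where the boundary behaviour $u\sim d^s$ limits the number of available derivatives. We work instead in a weighted $L^p$ space in which $u$ is bounded and all its derivatives up to order $2s$ are controlled.

Finitely many measurements were first used to recover a potential in \cite{GRSU}. Lin and Liu \cite{LinLiu22} recovered a polynomial in $u$ from as many measurements as it has coefficients, for $m=0$ and $0<s<1$. Ceki\'c, Lin and R\"uland \cite{CLR} recovered a smooth compactly supported drift and potential from $n+1$ generic measurements, for $1/2<s<1$. We follow these works in reducing the problem, by unique continuation, to a pointwise linear system for the coefficients. The task is then to show that its determinant is nonzero almost everywhere. Random data have been combined with Runge approximation for a similar purpose in hybrid inverse problems \cite{Alberti}. A zero eigenvalue was allowed in the linear fractional problem in \cite{RS}, and finite-dimensional corrections of the boundary data were used for local semilinear equations in \cite{JNS}. The use of Schauder's theorem in the proof of Theorem~\ref{thm:general} is borrowed from the theory of approximate controllability; see for example \cite{Naito}.

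Two limitations should be noted. First, the counterexample in Theorem~\ref{thm:sharp}(i) rests on a failure of solvability and has finite smoothness. It settles the range of $m$ for bounded and for continuous coefficients, but not for $C^\infty$ coefficients. Second, the exceptional null set in Theorem~\ref{thm:main}(ii) may depend on $q$. Some choice of data is unavoidable when $n\ge2$ and $m\ge1$: if $\Omega$ is a ball about the origin and $W_1$ is a concentric annulus, then $F=0$ and $F=u\,(x_1\p_2-x_2\p_1)u$ respond in the same way to all small radial data.

\subsection{Outline of the article}

Section~\ref{sec:pre} contains the weighted estimates and the construction of small solutions. In Section~\ref{sec:lin} we show that suitable linear solutions have a nonvanishing determinant, and that this property passes to the nonlinear equation. Theorems~\ref{thm:main}, \ref{thm:sharp} and \ref{thm:general} are proved in Sections~\ref{sec:proof}, \ref{sec:sharp} and \ref{sec:general}. An interior estimate is proved in the Appendix.

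\section{Preliminaries}\label{sec:pre}

\subsection{Function spaces}

For $t\in\R$ and $1<r<\infty$, let $H^t_r(\R^n)$ be the Bessel potential space; the index $r=2$ is omitted. We write $H^t_r(\Omega)$ for the space of restrictions to $\Omega$, and $\widetilde H^t_r(\Omega)$ for the subspace of elements supported in $\overline\Omega$. The space $C_c^\infty(\Omega)$ is dense in $\widetilde H^t_r(\Omega)$, whose dual is $H^{-t}_{r'}(\Omega)$. We abbreviate
\[
Au:=\big((-\Delta)^su\big)|_\Omega .
\]

We use three known results. The first is Hardy's inequality
\begin{equation}\label{eq:hardy}
\|d^{-s}\phi\|_{L^r(\Omega)}\le C\|\phi\|_{H^s_r(\R^n)},\qquad \phi\in\widetilde H^s_r(\Omega),\quad 1<r<\infty,
\end{equation}
which holds on bounded Lipschitz domains. It is classical for integer orders, and it follows for all orders because the spaces $\widetilde H^t_r(\Omega)$, $t\ge0$, form a complex interpolation scale \cite[Section 2]{JK}. The other two are as follows.

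\begin{lemma}[{\cite[Theorem 1.2]{GSU}, \cite[Theorem 1.2]{CMR}}]\label{lem:ucp}
Let $u\in H^t(\R^n)$ for some $t\in\R$. If $u$ and $(-\Delta)^su$ both vanish on a nonempty open set, then $u=0$.
\end{lemma}

\begin{lemma}[Grubb \cite{Grubb}]\label{lem:grubb}
Let $1<r<\infty$ and $t>s-1/r'$. If $w\in\widetilde H^t_r(\Omega)$ and $Aw\in H^{-s}_r(\Omega)$, then $w\in\widetilde H^s_r(\Omega)$.
\end{lemma}

Lemma~\ref{lem:grubb} is \cite[Theorem 2]{Grubb} for $(-\Delta)^s$ with regularity index $s$, in which case the transmission space $H_r^{s(s)}(\overline\Omega)$ equals $\widetilde H^s_r(\Omega)$. We only apply it for $n\ge2$.

Fix a finite exponent $p\ge2$ with $p>n/s$, and let
\[
Y:=\{g:\ d^sg\in L^p(\Omega)\},\qquad \|g\|_Y:=\|d^sg\|_{L^p(\Omega)}.
\]
By \eqref{eq:hardy} and duality,
\begin{equation}\label{eq:Yembed}
Y\hookrightarrow H^{-s}_r(\Omega)\qquad\text{for }2\le r\le p.
\end{equation}
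By the Lax--Milgram theorem, for each $g\in Y$ there is a unique $Gg\in\widetilde H^s(\Omega)$ with $AGg=g$, and $G:Y\to\widetilde H^s(\Omega)$ is bounded. Our solution space is
\[
X:=GY,\qquad\|w\|_X:=\|Aw\|_Y .
\]
It is a separable Banach space containing $C_c^\infty(\Omega)$. For $u=w+f\in X\oplus C_c^\infty(\Omega_e)$ we write $\|u\|_X:=\|w\|_X$. Note that $u=w$ in $\Omega$.

Finally, fix a ball $B_*$ with $\overline{B_*}\subset W_1$, and let $\cD$ be the Fr\'echet space of smooth functions supported in $\overline{B_*}$. Choose $e_k\in\cD$ with dense linear span and $\|e_k\|_{C^k}\le2^{-k}$. The random function in Theorem~\ref{thm:main}(ii) is
\begin{equation}\label{eq:random}
f=\sum_{k\ge1}\xi_ke_k,\qquad \xi_k\text{ independent and uniform on }[-1,1].
\end{equation}

\subsection{The forward problem}

We begin with estimates for the elements of $X$. The first of them holds for every $p\ge2$.

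\begin{lemma}\label{lem:boundary}
We have $\|d^{-s}w\|_{L^p(\Omega)}\le C\|w\|_X$ for all $w\in X$.
\end{lemma}

\begin{proof}
By the closed graph theorem, it suffices to show that $d^{-s}w\in L^p(\Omega)$.

Let $n\ge2$. Choose exponents $2=r_0\le r_1\le\dots\le r_l=p$ with $n(1/r_j-1/r_{j+1})<1/2$. We know that $w\in\widetilde H^s_{r_0}(\Omega)$. If $w\in\widetilde H^s_{r_j}(\Omega)$, the Sobolev embedding gives $w\in\widetilde H^t_{r_{j+1}}(\Omega)$ for some $t>s-1/2\ge s-1/r_{j+1}'$. Then $w\in\widetilde H^s_{r_{j+1}}(\Omega)$ by \eqref{eq:Yembed} and Lemma~\ref{lem:grubb}. Hence $w\in\widetilde H^s_p(\Omega)$, and \eqref{eq:hardy} applies.

For $n=1$, translate so that $\overline\Omega\subset(0,\infty)$. Put $w_o(t)=w(t)-w(-t)$, and $w_*(y)=w(|y|)/|y|$ for $y\in\R^3$. Then $\widehat{w_*}(\xi)=2\pi i\,\widehat{w_o}(|\xi|)/|\xi|$. Therefore $w_*\in\widetilde H^s(\Omega_*)$, where $\Omega_*=\{y:|y|\in\Omega\}$, and
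\[
(-\Delta)^sw_*(y)=|y|^{-1}\big((-\Delta)^sw_o\big)(|y|)\quad\text{in }\Omega_* .
\]
In $\Omega$, the function $(-\Delta)^sw_o$ differs from $Aw$ by a bounded function. The three-dimensional case thus applies to $w_*$ and gives $d^{-s}w\in L^p(\Omega)$.
\end{proof}

\begin{remark}\label{rem:lip}
Sections~\ref{sec:pre}--\ref{sec:proof} use the smoothness of $\p\Omega$ only in this proof. If $2s>n$ we may take $p=2$, and the lemma then follows directly from \eqref{eq:hardy} on any bounded Lipschitz domain.
\end{remark}

\begin{prop}\label{prop:est}
For $w\in X$ and $x\in\Omega$,
\begin{align}
\|d^{|\sigma|-s}D^\sigma w\|_{L^p(\Omega)}&\le C\|w\|_X&&\text{if }|\sigma|\le2s,\label{eq:Lp}\\
|D^\sigma w(x)|&\le C\,d(x)^{s-|\sigma|-n/p}\|w\|_X&&\text{if }|\sigma|<2s-n/p.\label{eq:ptwise}
\end{align}
For each integer $0\le j<2s-n/p$, bounded subsets of $X$ are relatively compact in $C^j_\loc(\Omega)$.
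\end{prop}

\begin{proof}
Let $g=Aw$, and let $U=d^{-s}|w|$, extended by zero. Fix $x_0\in\Omega$ and put $\rho=d(x_0)/4$, $B=B(x_0,\rho)$ and $w_\rho(y)=w(x_0+\rho y)$. Since $d(x_0+\rho y)\le\rho(4+|y|)$, a dyadic decomposition gives
\[
\int_{\R^n}\frac{|w_\rho(y)|}{(1+|y|)^{n+2s}}\,dy\le C\rho^s\int_{\R^n}\frac{U(x_0+\rho y)}{(1+|y|)^{n+s}}\,dy\le C\rho^s\inf_B\mathcal MU,
\]
where $\mathcal M$ is the Hardy--Littlewood maximal operator. We apply the interior estimate of Lemma~\ref{lem:interior} to $w_\rho$. As $d$ is comparable to $\rho$ on $2B$, we obtain
\begin{equation}\label{eq:local}
\|w_\rho\|_{H^{2s}_p(B(0,1))}\le C\rho^{s-n/p}\big(\|d^sg\|_{L^p(2B)}+\|\mathcal MU\|_{L^p(B)}\big).
\end{equation}
By Lemma~\ref{lem:boundary} and the maximal theorem, $\|\mathcal MU\|_{L^p(\R^n)}\le C\|w\|_X$. Now \eqref{eq:ptwise} and the compactness statement follow from \eqref{eq:local} and the Sobolev embedding into H\"older spaces. For $|\sigma|\le2s$, rescaling \eqref{eq:local} gives
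\[
\|d^{|\sigma|-s}D^\sigma w\|_{L^p(B)}\le C\big(\|d^sg\|_{L^p(2B)}+\|\mathcal MU\|_{L^p(B)}\big).
\]
Summing $p$-th powers over a Whitney cover of $\Omega$ by such balls, whose doubles have bounded overlap, proves \eqref{eq:Lp}.
\end{proof}

Since $p>n/s$ and $d$ is bounded, it follows that
\begin{equation}\label{eq:algebra}
\|w\|_{L^\infty(\Omega)}+\sum_{|\sigma|\le2s}\|D^\sigma w\|_Y\le C\|w\|_X .
\end{equation}
Moreover, the embedding $X\hookrightarrow Y$ is compact, by the case $j=0$ and dominated convergence.

Next let $q\in L^\infty(\Omega)$, and put $Lu:=Au+qu|_\Omega$ and
\[
\cV:=\{v\in X\oplus\cD:\ Lv=0\}.
\]
The following form of the Runge approximation of \cite{GSU} needs no eigenvalue condition.

\begin{prop}\label{prop:runge}
\leavevmode
\begin{enumerate}
\item[(a)] $A\cD$ is dense in $Y$.
\item[(b)] There are a finite-dimensional space $E\subset\cD$ and a bounded linear map $S:Y\to X\oplus E$ with $LS=I$. If zero is not a Dirichlet eigenvalue of $(-\Delta)^s+q$, we can and do take $E=\{0\}$ and $S=(L|_X)^{-1}$.
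\item[(c)] The $X$-components of the elements of $\cV$ are dense in $X$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) A functional on $Y$ is given by a function $\phi$ with $d^{-s}\phi\in L^{p'}(\Omega)$. Extended by zero, $\phi$ lies in $L^1(\R^n)\subset H^{-n}(\R^n)$. If it annihilates $A\cD$, then $\phi=(-\Delta)^s\phi=0$ in $B_*$, so $\phi=0$ by Lemma~\ref{lem:ucp}.

(b) The operator $LG=I+qG$ is a compact perturbation of the identity on $Y$. Hence $L:X\to Y$ is Fredholm of index zero, and it is invertible if it is injective. In general, $LX+A\cD$ contains a closed subspace of finite codimension, so it is closed, and by (a) it equals $Y$. Since $L=A$ on $\cD$, there is a finite-dimensional $E\subset\cD$ such that $L:X\oplus E\to Y$ is onto. The kernel of this map is finite-dimensional, so the map has a bounded right inverse.

(c) Given $w\in X$, choose $f_i\in\cD$ with $Af_i\to-Lw$ in $Y$. Then $v_i=w+f_i-SL(w+f_i)$ belongs to $\cV$, and $\|v_i-w\|_X\le C\|Lw+Af_i\|_Y\to0$.
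\end{proof}

We give $X\oplus E$ the norm $\|w+f\|:=\|w\|_X+\|f\|_{L^2}$.

\begin{theorem}[Small solutions]\label{thm:small}
Let $m\le2s$ and $F\in\cP_{m,K}$. There are $\delta,C>0$ with the following property. If $v\in X\oplus C_c^\infty(\Omega_e)$ satisfies $Lv=0$ and $\|v\|_X\le\delta$, then there is a unique $h\in X\oplus E$ with $\|h\|\le\delta$ and
\begin{equation}\label{eq:fixed}
h=-S\bP(v+h).
\end{equation}
It satisfies $\|h\|\le C\|v\|_X^2$, and $u[v]:=v+h$ is a solution of the equation in \eqref{eq:main}.
\end{theorem}

\begin{proof}
By \eqref{eq:algebra}, for $|\sigma|\le m$ we have
\[
\|a_{\sigma,k}\,w_1\cdots w_k\,D^\sigma w_{k+1}\|_Y\le C\prod_{i=1}^{k+1}\|w_i\|_X .
\]
Thus $\bP:X\to Y$ is a continuous polynomial whose terms have degree at least two. For small $\delta$ and $\|u\|_X,\|\tilde u\|_X\le2\delta$, it follows that
\begin{equation}\label{eq:contr}
\|S\bP(u)\|\le C\|u\|_X^2\le\delta,\qquad\|S\bP(u)-S\bP(\tilde u)\|\le\tfrac12\|u-\tilde u\|_X .
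\end{equation}
So $h\mapsto-S\bP(v+h)$ is a contraction of the closed $\delta$-ball of $X\oplus E$. Its fixed point satisfies $\|h\|\le\|S\bP(v)\|+\frac12\|h\|$, which gives the quadratic bound. Applying $L$ to \eqref{eq:fixed} gives $Lu[v]=-\bP(u[v])$. Finally, $u[v]\in H^s(\R^n)\cap W^{m,p}_\loc(\Omega)$ by \eqref{eq:Lp}.
\end{proof}

\subsection{The Dirichlet-to-Neumann map}\label{sec:DN}

Let $m\le2s$, and suppose that zero is not a Dirichlet eigenvalue of $(-\Delta)^s+q$. For $f\in C_c^\infty(\Omega_e)$, the linear solution with exterior value $f$ is $v_f:=f-SAf$, and $\|v_f\|_X\le C\|Af\|_Y$. When $\|v_f\|_X\le\delta$, we define
\[
u_f:=u[v_f],\qquad\Lambda_Ff:=(-\Delta)^su_f|_{W_2}.
\]
Since $E=\{0\}$, the function $u_f$ solves \eqref{eq:main}. It is the only solution with $u-f\in X$ and $\|u\|_X\le2\delta$. Indeed, two such solutions satisfy $u-\tilde u=-S(\bP(u)-\bP(\tilde u))$, and \eqref{eq:contr} applies.

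Under the hypotheses of \cite{CLY}, the solution constructed there is small in $C^s(\R^n)$, and $s>m$. By the equation, $A(u-f)$ is then small in $L^\infty(\Omega)$, so this solution is $u_f$. Equality of two DN maps on small data, as assumed in \cite{CLY}, therefore implies $F_1=F_2$ by Theorem~\ref{thm:main}(ii).

\section{Linearization}\label{sec:lin}

In this section $m\le2s$ and $F\in\cP_{m,K}$. Let $\Phi_1,\dots,\Phi_N$ be the monomials $z_0$ and $z_0^kz_\sigma$, where $1\le k\le K-1$ and $|\sigma|\le m$. They are distinct, and $\cP_{m,K}$ consists of the sums $\sum_jc_j(x)\Phi_j(z)$ with $c_j\in L^\infty(\Omega)$. For $\mathbf u=(u_1,\dots,u_N)$ define
\[
\Theta(x;\mathbf u):=\det\big(\Phi_j(Ju_i(x))\big)_{i,j=1}^N,\qquad Z(\mathbf u):=\{x\in\Omega:\ \Theta(x;\mathbf u)=0\}.
\]
The determinant is a homogeneous polynomial of degree $\nu:=\sum_j\deg\Phi_j$ in the jets $Ju_1(x),\dots,Ju_N(x)$. We call $\mathbf u$ \emph{nondegenerate} if $Z(\mathbf u)$ has Lebesgue measure zero.

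\subsection{Nondegenerate solutions of the linearized equation}

The space $\cV$ is closed in the separable Fr\'echet space $X\oplus\cD$. It therefore contains a sequence $(v_k)$ with dense linear span such that $\sum_kv_k$ converges absolutely in every seminorm. If zero is not a Dirichlet eigenvalue, then $f\mapsto v_f$ is an isomorphism from $\cD$ onto $\cV$, and we take $v_k=v_{e_k}$.

\begin{prop}\label{prop:random}
Let $\xi_{ik}$, for $1\le i\le N$ and $k\ge1$, be independent and uniform on $[-1,1]$, and put $V_i=\sum_k\xi_{ik}v_k$. Then $\mathbf V=(V_1,\dots,V_N)$ is almost surely nondegenerate.
\end{prop}

\begin{proof}
Fix $\eta>0$. We first find a tuple $\mathbf v^*$, with entries in the span of finitely many $v_k$, such that $|Z(\mathbf v^*)|<\eta$.

The $\Phi_j$ are linearly independent, so there are $z^1,\dots,z^N\in\R^M$ with $\det(\Phi_j(z^i))\ne0$. Choose polynomials $\pi_i$ with jet $z^i$ at some fixed point. Then $\Theta(\cdot\,;\pi_1,\dots,\pi_N)$ is a nonzero polynomial, so it is nonzero almost everywhere. Take $\chi\in C_c^\infty(\Omega)$ equal to $1$ on an open set whose complement in $\Omega$ has measure less than $\eta$. Then $\mathbf w=(\chi\pi_1,\dots,\chi\pi_N)\in X^N$ satisfies $|Z(\mathbf w)|<\eta$.

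By Proposition~\ref{prop:runge}(c), there are tuples $\mathbf v^{(j)}$ with entries in the span of the $v_k$ whose $X$-components converge to $\mathbf w$. By \eqref{eq:algebra}, we may assume that their jets converge almost everywhere. Fatou's lemma then gives $\limsup_j|Z(\mathbf v^{(j)})|\le|Z(\mathbf w)|<\eta$. This provides $\mathbf v^*$, with entries in the span of $v_1,\dots,v_l$, say.

By \eqref{eq:algebra}, $\sum_k|Jv_k(x)|<\infty$ for almost every $x$. Hence $JV_i(x)=\sum_k\xi_{ik}Jv_k(x)$ is jointly measurable in $x$ and $\xi$. Fix such an $x$ outside $Z(\mathbf v^*)$, and fix all $\xi_{ik}$ with $k>l$. Then $\Theta(x;\mathbf V)$ is a polynomial in the remaining variables. Its homogeneous part of degree $\nu$ is the determinant formed with the functions $\sum_{k\le l}\xi_{ik}v_k$, which is not the zero polynomial because $\Theta(x;\mathbf v^*)\ne0$. So $\Theta(x;\mathbf V)\ne0$ almost surely. By Fubini's theorem,
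\[
\mathbb E\,|Z(\mathbf V)|\le|Z(\mathbf v^*)|<\eta .
\]
As $\eta$ is arbitrary, the proposition follows.
\end{proof}

\subsection{Passing to the nonlinear equation}

\begin{prop}\label{prop:persist}
Let $\mathbf V\in\cV^N$ be nondegenerate, and let $\eps_0>0$ satisfy $\eps_0\max_i\|V_i\|_X<\delta$. Then
\[
\mathbf u(\eps):=\big(u[\eps V_1],\dots,u[\eps V_N]\big)
\]
is nondegenerate for all but countably many $\eps\in(0,\eps_0)$.
\end{prop}

\begin{proof}
The estimates \eqref{eq:contr} also hold in the complexified spaces, and we take $\delta$ to have been chosen accordingly. Pick $\eps_1>\eps_0$ with $\eps_1\max_i\|V_i\|_X<\delta$. The Picard iterates for \eqref{eq:fixed} with $v=\eps V_i$, starting from $0$, are polynomials in $\eps$. They converge uniformly on a complex disc of radius larger than $\eps_1$, so the limit is holomorphic there. By the quadratic bound and Cauchy's estimates,
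\[
u[\eps V_i]=\eps V_i+\sum_{k\ge2}\eps^kh_{ik},\qquad\sum_{k\ge2}\eps_1^k\|h_{ik}\|<\infty .
\]
By \eqref{eq:algebra}, $\sum_k\eps_1^k|Jh_{ik}(x)|<\infty$ for almost every $x$. We use these series to represent $Ju[\eps V_i](x)$ for all $\eps$ at once. For almost every $x$, the function $\eps\mapsto\Theta(x;\mathbf u(\eps))$ is then analytic for $|\eps|<\eps_1$, and by homogeneity
\[
\Theta(x;\mathbf u(\eps))=\eps^\nu\,\Theta(x;\mathbf V)+O(\eps^{\nu+1}),\qquad\Theta(x;\mathbf V)\ne0 .
\]
So almost every $x$ belongs to $Z(\mathbf u(\eps))$ for only finitely many $\eps\in(0,\eps_0)$.

Suppose that $|Z(\mathbf u(\eps))|\ge\eta>0$ for a sequence of distinct $\eps\in(0,\eps_0)$. Since $|\Omega|<\infty$, the points lying in infinitely many of these sets would form a set of measure at least $\eta$, a contradiction. Thus for each $\eta>0$ there are only finitely many such $\eps$.
\end{proof}

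\section{Proof of the main theorem}\label{sec:proof}

\subsection{A pointwise identity}

The following observation, used for potentials in \cite{GRSU}, replaces the integral identities of the higher-order linearization method.

\begin{lemma}\label{lem:identity}
Let $F_1,F_2$ be Carath\'eodory functions. If $u$ is a solution for $F_1$ whose Cauchy data belong to $\cC_{F_2}$, then
\[
F_1(x,Ju(x))=F_2(x,Ju(x))\quad\text{for almost every }x\in\Omega .
\]
\end{lemma}

\begin{proof}
Let $\tilde u$ be a solution for $F_2$ with the same Cauchy data. Then $u-\tilde u\in H^s(\R^n)$ and $(-\Delta)^s(u-\tilde u)$ both vanish in $W_2$. By Lemma~\ref{lem:ucp}, $u=\tilde u$, and we subtract the two equations.
\end{proof}

\subsection{Recovering the coefficients}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
{\bf Step 1 (Nondegenerate solutions give determining data).}
Let $\mathbf u$ be a nondegenerate $N$-tuple of solutions for $F$, with exterior values in $C_c^\infty(W_1)$. Suppose that their Cauchy data belong to $\cC_{F_2}$, where $F_2\in\cP_{m,K}$. Write $F-F_2=\sum_jc_j\Phi_j$. By Lemma~\ref{lem:identity}, for almost every $x$,
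\[
\sum_{j=1}^Nc_j(x)\,\Phi_j(Ju_i(x))=0,\qquad i=1,\dots,N.
\]
The determinant of this system is $\Theta(x;\mathbf u)$, which is nonzero almost everywhere. Hence all $c_j$ vanish almost everywhere, and $F_2=F$.

{\bf Step 2 (Proof of (i)).}
Proposition~\ref{prop:random} provides a nondegenerate $\mathbf V\in\cV^N$. By Proposition~\ref{prop:persist}, $\mathbf u(\eps)$ is nondegenerate for some arbitrarily small $\eps>0$. The exterior value of $u[\eps V_i]$ is $\eps V_i|_{\Omega_e}$ plus an element of the finite-dimensional space $E$ of size $O(\eps^2)$. It therefore tends to zero in $\cD$ as $\eps\to0$. Step 1 now gives (i).

{\bf Step 3 (Proof of (ii)).}
Write $f_i=\sum_k\xi_{ik}e_k$. Since $v_k=v_{e_k}$, the functions in Proposition~\ref{prop:random} are $V_i=v_{f_i}$, and $u[\eps V_i]=u_{\eps f_i}$. Choose $\eps_0>0$ with $\eps_0\sum_k\|v_k\|_X<\delta$. Then (ii) follows from Propositions~\ref{prop:random} and \ref{prop:persist} and Step 1.

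The assertion about Lipschitz domains follows from Remark~\ref{rem:lip}.
\end{proof}

\section{Sharpness}\label{sec:sharp}

\subsection{The order of the perturbation}

If $m>2s$ and $u$ is a solution, then $(-\Delta)^su$ has a positive amount of smoothness in $\Omega$. It therefore cannot follow a rapidly oscillating coefficient. We use this to exclude one bounded set of nonzero functions at a time.

Let $0<\alpha<m-2s$. Choose $\gamma$ and a noninteger $\beta$ with $\alpha<\gamma<\beta<m-2s$. Fix a ball $B$ with $\overline B\subset\Omega$, and $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $\overline B$. For an integer $R\ge1$, let $\mathcal U_R$ be the set of $u\in H^s(\R^n)$ such that
\[
\|u\|_{H^s(\R^n)}+\|\chi u\|_{W^{m,1+1/R}(\R^n)}\le R,\qquad\|u\|_{L^2(B(0,R))}\ge1/R .
\]
Every nonzero solution, for any $F$, belongs to $\mathcal U_R$ for all large $R$.

\begin{lemma}\label{lem:block}
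For every $R$ and every open cube $Q\subset B$, there is a nonzero $b\in C_c^\infty(Q)$ with $\|b\|_{C^\alpha}\le2^{-R}$ such that no $u\in\mathcal U_R$ satisfies
\begin{equation}\label{eq:block}
(-\Delta)^su+b\,u\,\p_1^mu=0\quad\text{in }Q .
\end{equation}
\end{lemma}

\begin{proof}
Put $r=1+1/R$.

{\bf Step 1 (Two estimates).}
The operator $(-\Delta)^s$ maps $W^{m,r}(\R^n)$ boundedly into $H_r^{m-2s}(\R^n)$, which embeds in the Sobolev--Slobodeckij space $W^{\beta,r}(\R^n)$. Also, $(-\Delta)^s((1-\chi)u)$ is smooth on $\overline B$, with each derivative bounded by a multiple of $\|u\|_{L^2}$. Hence
\begin{equation}\label{eq:smooth}
\|(-\Delta)^su\|_{W^{\beta,r}(Q)}\le C_R\qquad\text{for all }u\in\mathcal U_R .
\end{equation}

Let $\psi\in C_c^\infty((0,1)^n)$. If $g\in W^{\beta,r}((0,1)^n)$ vanishes outside $\supp\psi$, then
\[
\|g\|_{L^r}^r\le C\sum_{|\sigma|=\lfloor\beta\rfloor}\|D^\sigma g\|_{L^r}^r
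\le C_\psi\sum_{|\sigma|=\lfloor\beta\rfloor}\iint\frac{|D^\sigma g(x)-D^\sigma g(y)|^r}{|x-y|^{n+(\beta-\lfloor\beta\rfloor)r}}\,dx\,dy .
\]
The first inequality is Poincar\'e's, and the second follows by restricting the integration to $y\notin\supp\psi$.

Divide $Q$ into congruent cubes of side $\tau\le1$, and let $\psi^\tau\in C_c^\infty(Q)$ be a translated and dilated copy of $\psi$ on each of them. Rescaling the last estimate and summing over the cubes, we get
\begin{equation}\label{eq:poincare}
\|g\|_{L^r(Q)}\le C_\psi\,\tau^\beta\|g\|_{W^{\beta,r}(Q)}\quad\text{if $g$ vanishes in }Q\setminus\supp\psi^\tau .
\end{equation}

{\bf Step 2 (Candidates for $b$).}
For $i\ge2$, choose $\psi_i\in C_c^\infty((0,1)^n)$ equal to $1$ outside a set of measure at most $1/i$. Put $b_i=\tau_i^\gamma\,\psi_i^{\tau_i}$. Since $\alpha<\gamma<\beta$, we can take $\tau_i$ so small that
\[
\|b_i\|_{C^\alpha}\le2^{-R},\qquad C_{\psi_i}\tau_i^{\beta-\gamma}\le1/i .
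\]
Suppose, for a contradiction, that for every $i$ some $u_i\in\mathcal U_R$ satisfies \eqref{eq:block} with $b=b_i$. Then $(-\Delta)^su_i$ vanishes in $Q\setminus\supp b_i$. By \eqref{eq:smooth} and \eqref{eq:poincare},
\begin{equation}\label{eq:small}
\|b_iu_i\p_1^mu_i\|_{L^r(Q)}=\|(-\Delta)^su_i\|_{L^r(Q)}\le C_R\,\tau_i^\gamma/i .
\end{equation}
We have $b_i=\tau_i^\gamma$ outside a subset of $Q$ of measure at most $|Q|/i$. Therefore $u_i\p_1^mu_i\to0$ in measure on $Q$.

{\bf Step 3 (The limit).}
Pass to a subsequence along which $u_i\to u$ weakly in $H^s(\R^n)$, weakly in $W^{m,r}(Q)$, strongly in $L^2_\loc(\R^n)$ and almost everywhere, and along which $u_i\p_1^mu_i\to0$ almost everywhere in $Q$. Then $\|u\|_{L^2(B(0,R))}\ge1/R$, and $(-\Delta)^su=0$ in $Q$ by \eqref{eq:small}.

On $Q\cap\{u\ne0\}$ we have $\p_1^mu_i\to0$ almost everywhere. This sequence is bounded in $L^r$ with $r>1$, so its weak limit $\p_1^mu$ vanishes almost everywhere on that set. On $Q\cap\{u=0\}$ we also have $\p_1^mu=0$ almost everywhere, because the gradient of a Sobolev function vanishes almost everywhere on its zero set.

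Thus $\p_1^mu\in H^{s-m}(\R^n)$ and $(-\Delta)^s\p_1^mu$ both vanish in $Q$. By Lemma~\ref{lem:ucp}, $\p_1^mu=0$ in $\R^n$. Then $\xi_1^m\widehat u=0$ with $\widehat u\in L^2(\R^n)$, so $u=0$. This is a contradiction, so one of the $b_i$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i)]
Take pairwise disjoint open cubes $Q_1,Q_2,\ldots$ in $B$. Let $a_R$ be the function given by Lemma~\ref{lem:block} for $R$ and $Q_R$, and put $a=\sum_Ra_R$. Then $a\in C^\alpha(\R^n)$ is nonzero and supported in $\overline B$, and $a=a_R$ on $Q_R$. A nonzero solution of $(-\Delta)^su+a\,u\,\p_1^mu=0$ would belong to some $\mathcal U_R$ and satisfy \eqref{eq:block} in $Q_R$ with $b=a_R$, which is impossible. The substitution $u\mapsto-u$ gives the same conclusion for $-a$. Both Cauchy data sets therefore equal $\{(0,0)\}$.
\end{proof}

\subsection{The number of measurements}

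\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii)]
Let $u_1,\dots,u_{N-1}$ be any solutions for $F$, and let $T(x)$ be the $(N-1)\times N$ matrix with entries $\Phi_j(Ju_i(x))$. The orthogonal projection onto the kernel of $T(x)$ is
\[
\Pi(x)=\lim_{k\to\infty}\big(I+k\,T(x)^{\mathsf T}T(x)\big)^{-1}.
\]
It is bounded and measurable, and it has rank at least one at almost every point. Hence some column $c=(c_1,\dots,c_N)$ of $\Pi$ is nonzero on a set of positive measure. Then $F_2=F+\sum_jc_j\Phi_j$ belongs to $\cP_{m,K}$ and differs from $F$. Since $Tc=0$, every $u_i$ is also a solution for $F_2$.
\end{proof}

\section{General nonlinearities}\label{sec:general}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Choose $p\ge2$ so large that $n/p<\min\{s,\kappa,2s-m\}$, and put $\mathcal N(w):=F_1(\cdot,Jw)$ for $w\in X$.

{\bf Step 1 ($\mathcal N:X\to Y$ is continuous and compact).}
By \eqref{eq:ptwise} and \eqref{eq:growth}, the functions $d^s\mathcal N(w)$ are uniformly bounded when $w$ ranges over a bounded subset of $X$. If $w_i\to w$ in $X$, then $Jw_i\to Jw$ pointwise by \eqref{eq:ptwise}, so $\mathcal N(w_i)\to\mathcal N(w)$ in $Y$ by dominated convergence. If $(w_i)$ is only bounded, Proposition~\ref{prop:est} gives a subsequence whose jets converge pointwise. Along it, $\mathcal N(w_i)$ converges in $Y$ for the same reason.

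{\bf Step 2 (Approximation in $X$).}
Fix $w_0\in X$ and $\eta>0$, and let $\mathcal B\subset X$ be the closed ball with centre $w_0$ and radius $\eta$. By Step 1, the closure $\mathcal K$ of $\{-Aw_0-\mathcal N(w):w\in\mathcal B\}$ is compact in $Y$. By Proposition~\ref{prop:runge}(a), there are $f_1,\dots,f_l\in\cD$ such that the open balls of radius $\eta$ about $Af_1,\dots,Af_l$ cover $\mathcal K$. Let $\lambda_1,\dots,\lambda_l$ be a continuous partition of unity on $\mathcal K$ subordinate to this cover. For $w\in\mathcal B$, define
\[
f(w):=\sum_{j=1}^l\lambda_j\big(-Aw_0-\mathcal N(w)\big)\,f_j,\qquad
\Psi(w):=-G\big(Af(w)+\mathcal N(w)\big).
\]
By convexity of the norm,
\[
\|\Psi(w)-w_0\|_X=\|Af(w)+Aw_0+\mathcal N(w)\|_Y\le\eta .
\]
So $\Psi$ maps $\mathcal B$ into itself. It is continuous and has relatively compact range, and hence it has a fixed point $w$ by Schauder's theorem. The function $u=w+f(w)$ satisfies
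\[
Au+F_1(\cdot,Ju)=0,\qquad u|_{\Omega_e}=f(w)\in\cD,\qquad\|w-w_0\|_X\le\eta .
\]

{\bf Step 3 (Proof of (i)).}
Given $\varphi\in C^\infty(\Omega)$ and a compact subset of $\Omega$, apply Step 2 to $w_0=\chi\varphi$, where $\chi\in C_c^\infty(\Omega)$ equals $1$ near that subset. By \eqref{eq:ptwise}, $Ju$ is uniformly close to $J\varphi$ on the subset when $\eta$ is small. Exhausting $\Omega$ by compact sets proves (i).

{\bf Step 4 (Proof of (ii)).}
Let $\pi$ be a polynomial with rational coefficients, and let $u_i\to\pi$ be solutions as in (i). By Lemma~\ref{lem:identity}, $F_1(x,Ju_i(x))=F_2(x,Ju_i(x))$ for almost every $x$ and all $i$. By continuity in $z$,
\[
F_1(x,J\pi(x))=F_2(x,J\pi(x))\quad\text{for almost every }x .
\]
There are countably many such $\pi$, so one null set serves for all of them. For each $x$, their jets $J\pi(x)$ are dense in $\R^M$. Continuity in $z$ now gives (ii).
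\end{proof}

\appendix
\section{An interior estimate}

The following estimate is standard. We include a proof that covers all $s>0$ and $n\ge1$. Write $B_t=B(0,t)$.

\begin{lemma}\label{lem:interior}
Let $1<p<\infty$. If $u\in L^2(\R^n)$ has compact support and $(-\Delta)^su|_{B_2}\in L^p(B_2)$, then
\[
\|u\|_{H^{2s}_p(B_1)}\le C\Big(\|(-\Delta)^su\|_{L^p(B_2)}+\int_{\R^n}\frac{|u(y)|}{(1+|y|)^{n+2s}}\,dy\Big),
\]
where $C$ depends only on $n$, $s$ and $p$.
\end{lemma}

\begin{proof}
Let $\zeta\in C_c^\infty(B_{1/2})$ be even and equal to $1$ near the origin. Put
\[
\Gamma_0=\mathcal F^{-1}\big((1-\zeta(\xi))|\xi|^{-2s}\big),\qquad\Gamma=\zeta\,\Gamma_0 .
\]
Since $\widehat{\Gamma_0}$ is a smooth symbol of order $-2s$, the difference $\Gamma_0-\Gamma$ is a Schwartz function. By Mikhlin's theorem, convolution with $\Gamma$ maps $L^p(\R^n)$ boundedly into $H^{2s}_p(\R^n)$. Let
\[
\omega=\mathcal F^{-1}\zeta+(-\Delta)^s(\Gamma_0-\Gamma).
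\]
Then $|\xi|^{2s}\widehat\Gamma+\widehat\omega=1$, so
\[
u=\Gamma*(-\Delta)^su+\omega*u .
\]
Because $\supp\Gamma\subset B_{1/2}$, the first term agrees on $B_1$ with the convolution of $\Gamma$ and the zero extension of $(-\Delta)^su|_{B_2}$. Its $H^{2s}_p(B_1)$ norm is therefore at most $C\|(-\Delta)^su\|_{L^p(B_2)}$.

The fractional Laplacian of a Schwartz function is $O((1+|x|)^{-n-2s})$, so the same is true of every derivative of $\omega$. Hence every derivative of $\omega*u$ is bounded on $B_1$ by a multiple of the integral in the statement.
\end{proof}

\end{document}
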